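\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CB}{\mathbf{CB}}
\newcommand{\CBi}{\mathbf{CB}_\infty}
\newcommand{\CBu}{\mathbf{CB}^1_\infty}
\newcommand{\Cst}{\mathbf{C^*Alg}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Sm}{\mathrm{S}}
\newcommand{\half}{\tfrac12}
\newcommand{\md}{\boxplus}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A finite equational axiomatization of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

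\begin{document}
\maketitle

\begin{abstract}
D.\ H.\ Van Osdol proved in 1984 that the closed unit balls of C*-algebras form a variety of infinitary algebras, and J.\ W.\ Pelletier and J.\ Rosick\'y then found operations that generate its theory. Which equations define this variety? V.\ Marra and L.\ Reggio answered the commutative version of the question in 2017. We answer it in general. C*-algebras are axiomatized by sixteen finitary equations in at most four variables, and two equations for one operation of countably infinite arity. For unital C*-algebras a single equation suffices. We also show that monotone $\sigma$-complete C*-algebras and W*-bundles form finitely axiomatized varieties.
\end{abstract}

\section{Introduction}

A \emph{C*-algebra} is a complex Banach algebra with an involution such that $\norm{a^*a}=\norm{a}^2$ for every element $a$. We write $\Cst$ for the category of C*-algebras, not necessarily commutative or unital, and $*$-homomorphisms. The definition mentions a norm and asks for completeness, so it is not equational. The morphisms, however, are purely algebraic, and they restrict to maps between the closed unit balls
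\[
\U(A)\coloneqq\{a\in A\mid \norm a\leq 1\}.
\]

It has long been known that an equational description of these balls exists in principle, provided that operations of infinite arity are allowed, as in \cite{Slo}. We use the word \emph{variety} in this sense throughout. For commutative unital C*-algebras, the description was reached in three stages. Duskin \cite{Dus} and Negrepontis \cite{Neg} proved that the category is monadic over sets. Isbell \cite{Isb} generated its theory by finitely many finitary operations and the series $\sum_n 2^{-n}x_n$. Thirty-five years later, Marra and Reggio \cite{MR} found a finite list of equations, for the positive part of the ball.

For arbitrary C*-algebras, the first stage is due to Van Osdol \cite{VO}, who proved that $\U$ is monadic, and the second to Pelletier and Rosick\'y \cite{PR89,PR93}. To our knowledge, the third has remained open.
\begin{quote}
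Is there an explicit finite list of equations that defines the unit balls of C*-algebras?
\end{quote}
The equational descriptions that followed \cite{MR} concern commutative or lattice-ordered structures: the duals of compact ordered spaces \cite{Abb19,Abb21} and of metric compact Hausdorff spaces \cite{AH}, and metrically complete lattice-ordered groups \cite{AMS}. The axiomatization of C*-algebras in continuous logic \cite{FHS} is infinite, and it takes a complete metric as part of the semantics. We give a list of the required kind.

\begin{theorem}[Main result]\label{t:main}
The unit ball functor is an equivalence between $\Cst$ and the variety $\CBi$ defined by the eighteen equations in Definitions~\ref{d:CB} and~\ref{d:CBi}.
\end{theorem}

The letters $\CB$ abbreviate ``C*-ball''. The operations are $0$, multiplication by $i$, the adjoint, the product, the midpoint, a truncated doubling, and Isbell's series. In an infinitary language one long equation can encode infinitely many, so the shape of the axioms matters. Sixteen of ours are ordinary finitary equations. The other two say how to split off the first term of the series, and that the series commutes with halving. An infinitary operation cannot be avoided, because no faithful functor from $\Cst$ to sets preserves directed colimits \cite{LRV}.

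The method also applies to two other kinds of completeness in operator algebra. The definitions are recalled in Sections~\ref{s:monotone} and~\ref{s:bundles}.

\begin{theorem}\label{t:second}
Each of the following categories is equivalent, via the unit ball, to a variety that has finitely many operations, all of at most countable arity, and is defined by a single equation.
\begin{enumerate}
\item Unital C*-algebras, with unital $*$-homomorphisms.
\item Unital monotone $\sigma$-complete C*-algebras, with unital $\sigma$-normal $*$-homomorphisms.
\item W*-bundles, with unital $*$-homomorphisms that commute with the expectations.
\end{enumerate}
\end{theorem}

Loregian and Lorenzin \cite{LL} recently proved that the second category is monadic over C*-algebras, and that it is the category of models of an $\aleph_1$-ary essentially algebraic theory. Theorem~\ref{t:second} shows that no partial operations are needed, so that the category is monadic over sets.

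\subsection{The strategy}

We use the method by which Abbadini \cite{Abb19}, building on \cite{MR} and \cite{HNN}, proved that the dual of the category of compact ordered spaces is a variety. It has two parts. One finds the desired objects as the archimedean Cauchy complete members of a finitary variety, and then forces both properties by equations for one infinitary operation. Also, one removes the hypothesis from a conditional law by substituting a truncation, that is, a term whose values always satisfy the hypothesis and which fixes the inputs that already satisfy it. In our setting the steps are these.
\begin{enumerate}
\item We define a finitary variety $\CB$. Its truncated doubling turns the condition ``$2x$ lies in the ball'' into an equation.
\item We attach a C*-algebra to every member of $\CB$, and deduce that the archimedean Cauchy complete members are the unit balls of C*-algebras.
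\item We add Isbell's series, with two equations that imply both properties.
\item For Theorem~\ref{t:second}, we construct noncommutative versions of the truncating terms $\rho_n$ and of the limit operation $\delta$ of \cite{Abb19}.
\end{enumerate}
The second step needs a new argument. In \cite{MR,Abb19} it rests on a lattice order and on morphisms into $[0,1]$. A C*-algebra may have no characters, and its self-adjoint part is a lattice only if it is commutative \cite{She}. Instead, we find four equations that determine the truncated doubling in any C*-algebra, and we show that the same four equations imply the C*-identity (Lemma~\ref{l:key}).

\section{The variety $\CB$}

Let $A$ be a C*-algebra. For $x\in A$ we write $|x|\coloneqq(x^*x)^{1/2}$. Functional calculus is performed in the unitization when necessary. The ball $\U(A)$ contains $0$ and is closed under $x\mapsto ix$, $x\mapsto x^*$, $(x,y)\mapsto xy$, and
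\[
x\md y\coloneqq\frac{x+y}{2},\qquad\qquad \D x\coloneqq 2x\,\bigl(\max\{1,2|x|\}\bigr)^{-1}.
\]
For the last operation, note that $|\D x|=\min\{2|x|,1\}$. We call $\D$ the \emph{truncated doubling}.

\begin{definition}\label{d:CB}
Consider the language with a constant $0$, unary operations $i$, ${}^*$ and $\D$, and binary operations $\md$ and product. We use the abbreviations
\[
-x\coloneqq i(ix),\qquad \half x\coloneqq x\md 0,\qquad
e(x)\coloneqq x\md\bigl(-\half \D x\bigr),\qquad h(x)\coloneqq(\D x)^*e(x).
\]
The variety $\CB$, whose members we call \emph{CB-algebras}, is defined by the following equations.
\begin{enumerate}
\item The operation $\md$ is a midpoint, and $0$ is a centre of symmetry.
\begin{enumerate}
\item $x\md x=x$.
\item $x\md y=y\md x$.
\item $(x\md y)\md(z\md w)=(x\md z)\md(y\md w)$.
\item $x\md(-x)=0$.
\end{enumerate}
\item The algebraic operations preserve midpoints.
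\begin{enumerate}
\item $i(x\md y)=(ix)\md(iy)$.
\item $(x\md y)^*=x^*\md y^*$.
\item $(x\md y)z=(xz)\md(yz)$.
\end{enumerate}
\item The multiplicative laws of a $*$-algebra hold.
\begin{enumerate}
\item $(xy)z=x(yz)$.
\item $(ix)y=i(xy)$.
\item $x^{**}=x$.
\item $(xy)^*=y^*x^*$.
\item $i((ix)^*)=x^*$.
\end{enumerate}
\item The operation $\D$ is a truncated doubling.
\begin{enumerate}
\item $\D(\half x)=x$.
\item $(\D x)\,h(x)=e(x)$.
\item $h(x)^*=h(x)$.
\item $\half\D\bigl(z\md(-(z\,h(x)))\bigr)=z\md(-(z\,h(x)))$.
\end{enumerate}
\end{enumerate}
\end{definition}

In a C*-algebra, $4e(x)=2x-\D x$ is the part of $2x$ that the truncation cuts off, and $h(x)$ is the absolute value of $e(x)$. Axiom (4d) says that $z-zh(x)$ stays in the ball, and it will make $h(x)$ positive.

\begin{lemma}\label{l:sound}
For every C*-algebra $A$, the ball $\U(A)$ is a CB-algebra.
\end{lemma}
\begin{proof}
The first three groups of axioms and (4a) are clear. Let $x\in\U(A)$, and put $k\coloneqq\max\{1,2|x|\}$ and $y\coloneqq\D x$. Then $2x=yk$, and so $e(x)=y(k-1)/4$. Since $y^*y=\min\{2|x|,1\}^2$, we have $y^*y(k-1)=k-1$. Hence $h(x)=(k-1)/4$, which gives (4b) and (4c). Moreover $0\leq h(x)\leq 1$, so $z-zh(x)\in\U(A)$ for all $z\in\U(A)$. Thus (4d) follows from (4a).
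\end{proof}

\begin{lemma}\label{l:unique}
Let $A$ be a C*-algebra and let $x,y\in\U(A)$. Put $e\coloneqq(2x-y)/4$ and $h\coloneqq y^*e$. If $yh=e$ and $h\geq0$, then $y=\D x$.
\end{lemma}
\begin{proof}
We have $y^*yh=y^*e=h$, and taking adjoints gives $hy^*y=h$. So $1$, $h$ and $y^*y$ generate a commutative C*-algebra. From $2x=y(1+4h)$ we get $4x^*x=y^*y(1+4h)^2$. At a character where $h$ vanishes, we have $2|x|\leq1$. At any other character, $y^*y=1$ and $2|x|=1+4h>1$. Therefore $1+4h=\max\{1,2|x|\}$, and $y=2x(1+4h)^{-1}=\D x$.
\end{proof}

A $*$-homomorphism is contractive and commutes with functional calculus. Hence it restricts to a CB-morphism between the balls, and $\U$ is a functor from $\Cst$ to $\CB$.

\begin{lemma}\label{l:full}
The functor $\U\colon\Cst\to\CB$ is full and faithful.
\end{lemma}
\begin{proof}
A linear map is determined by its restriction to the ball, so $\U$ is faithful. Let $f\colon\U(A)\to\U(A')$ be a CB-morphism. Since $f$ commutes with halving, $\varphi(a)\coloneqq2^nf(2^{-n}a)$ does not depend on $n$, as long as $2^n\geq\norm a$. The map $\varphi$ extends $f$. It preserves $0$ and midpoints, so it is additive. It also preserves products, adjoints and multiplication by $i$. An additive map that is bounded on the ball is continuous, and therefore $\mathbb R$-linear. Thus $\varphi$ is a $*$-homomorphism.
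\end{proof}

\section{The C*-algebra of a CB-algebra}\label{s:rep}

This section is devoted to the following representation theorem.

\begin{theorem}\label{t:rep}
For every CB-algebra $B$ there are a C*-algebra $\A(B)$ and a CB-morphism
\[
\varepsilon_B\colon B\longrightarrow\U(\A(B))
\]
with dense image.
\end{theorem}

We fix a CB-algebra $B$. We embed it in a $*$-ring, put a seminorm on the ring, and prove that the completion is a C*-algebra.

\subsection{$B$ embeds in a $*$-ring}

The first lemma is a familiar construction for midpoint algebras; compare \cite{Fre}.

\begin{lemma}\label{l:group}
There is an abelian group $G\supseteq B$, with neutral element $0$, that has the following properties.
\begin{enumerate}
\item The map $a\mapsto a+a$ is a bijection of $G$, so $G$ is a $\mathbb Z[\half]$-module.
\item For all $x,y\in B$, we have $x\md y=(x+y)/2$, and $-x$ is the inverse of $x$ in $G$.
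\item For every $a\in G$, we have $2^{-n}a\in B$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $x\mapsto\half x$ is injective by (4a). By (1a) and (1c), it is an endomorphism of $(B,\md,0)$. Let $(G,\md,0)$ be the direct limit of
\[
B\xrightarrow{\ \frac12\ }B\xrightarrow{\ \frac12\ }B\xrightarrow{\ \frac12\ }\cdots,
\]
and identify $B$ with the first term. Then $G$ satisfies (1a), (1b) and (1c). The map $a\mapsto a\md0$ is an automorphism of $G$, and its iterates eventually send any given element into $B$. Denote its inverse by $a\mapsto 2a$, and set $a+b\coloneqq2(a\md b)$.

This addition is commutative, and it satisfies $a+0=a$ and $a+a=2a$. The element
\[
(a+b)+c=2\bigl(2((a\md b)\md(c\md0))\bigr)
\]
is symmetric in $b$ and $c$ by (1c). Together with commutativity, this gives associativity. Inverses exist by (1d), applied in a copy of $B$ that contains the given element.
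\end{proof}

\begin{lemma}\label{l:ring}
The operations $i$, ${}^*$ and product extend to $G$, and they make $G$ a $*$-algebra over $\mathbb Z[\half,i]$, possibly without unit.
\end{lemma}
\begin{proof}
We first check that the operations preserve $0$. By (1d) and (2a),
\[
i0=i(0\md(-0))=(i0)\md(-(i0))=0.
\]
In the same way, (2c) and (3b) give $0z=(0z)\md(-(0z))=0$. By (3e) we have $i(0^*)=0^*$, and so $0=0^*\md(-(0^*))=0^*\md0^*=0^*$.

Hence the maps $x\mapsto ix$, $x\mapsto x^*$ and $x\mapsto xz$ preserve $0$ and $\md$. So does $x\mapsto zx=(x^*z^*)^*$. In particular, all these maps commute with halving. For $a,b\in G$ and large $n$ we may therefore set
\[
ia\coloneqq2^n\,i(2^{-n}a),\qquad a^*\coloneqq2^n(2^{-n}a)^*,\qquad ab\coloneqq4^n(2^{-n}a)(2^{-n}b),
\]
independently of $n$. These operations preserve $0$ and midpoints in each variable, so they are additive in each variable. The identities (3a)--(3e) and $i(ia)=-a$ pass from $B$ to $G$ by scaling. Finally, $a(ib)=i(ab)$ follows from (3b) by taking adjoints.
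\end{proof}

\subsection{The seminorm}

For $a\in G$ we set
\[
\norm a\coloneqq\inf\{k2^{-n}\mid k,n\geq0\text{ are integers, and }2^na\text{ is a sum of $k$ elements of }B\}.
\]
This number is finite by Lemma~\ref{l:group}.

\begin{lemma}\label{l:norm}
Let $a,b\in G$.
\begin{enumerate}
\item $\norm{a+b}\leq\norm a+\norm b$ and $\norm{ab}\leq\norm a\norm b$.
\item If $f\colon G\to G$ is additive and $f(B)\subseteq B$, then $\norm{f(a)}\leq\norm a$. In particular, $\norm{ia}=\norm{-a}=\norm{a^*}=\norm a$.
\item $\norm{\lambda a}=|\lambda|\norm a$ for every $\lambda\in\mathbb Z[\half]$.
\item If $\norm a<1$, then $a\in B$. If $a\in B$, then $\norm a\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a pair $(k,n)$ \emph{admissible} for $a$ if $2^na$ is a sum of $k$ elements of $B$.

(1) If $(k,n)$ is admissible for $a$, so is $(2k,n+1)$. It is therefore enough to consider pairs $(k,n)$ for $a$ and $(l,n)$ for $b$ with the same $n$. Then $(k+l,n)$ is admissible for $a+b$, and $(kl,2n)$ is admissible for $ab$.

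(2) A pair that is admissible for $a$ is admissible for $f(a)$. The equalities follow because the maps $i$, $-$ and ${}^*$ have finite order.

(3) If $(k,n)$ is admissible for $a$, then $(k,n+1)$ is admissible for $a/2$. With (1), this gives $\norm{\lambda a}\leq\lambda\norm a$ for dyadic $\lambda\geq0$. For $0\leq\lambda\leq1$, the inequality $\norm a\leq\norm{\lambda a}+(1-\lambda)\norm a$ gives equality. In particular $\norm{a/2}=\norm a/2$. The general case follows by scaling by a power of $2$ and using (2).

(4) If $(k,n)$ is admissible for $a$ and $k\leq2^n$, then, after adding zeros, $a$ is the average of $2^n$ elements of $B$. This average is an iterated midpoint, so it lies in $B$. If $a\in B$, then $(1,0)$ is admissible for $a$.
\end{proof}

Let $\A(B)$ be the Hausdorff completion of $G$ for this seminorm. By Lemmas~\ref{l:ring} and~\ref{l:norm}, it is a real Banach algebra with an isometric involution, and the operation $i$ makes it a complex $*$-algebra. We let $\varepsilon_B$ be the restriction to $B$ of the canonical map $G\to\A(B)$.

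\subsection{The C*-identity}

In the next proof, $a(1+4h)$ and $(1+4h)a$ abbreviate $a+4ah$ and $a+4ha$.

\begin{lemma}\label{l:key}
Let $x\in B$ and put $h\coloneqq h(x)$.
\begin{enumerate}
\item For every $a\in G$, we have $\norm{a-ah}\leq\norm a\leq\norm{a(1+4h)}$.
\item If $\norm{x^*x}<\frac14$, then $\norm x\leq\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $z\in B$, Axiom (4d) says that $(z-zh)/2$ is half of an element of $B$. Hence $z-zh\in B$, and Lemma~\ref{l:norm}(2) gives the first inequality. The second follows from it:
\[
\norm{a(1+4h)}=\norm{5a-4(a-ah)}\geq5\norm a-4\norm a.
\]

(2) Put $y\coloneqq\D x$. In $G$ we have $4e(x)=2x-y$, so (4b) gives
\[
2x=y(1+4h).
\]
It also gives $y^*yh=y^*e(x)=h$. By (4c), taking adjoints yields $hy^*y=h$. Consequently,
\[
4h\,x^*x=h(1+4h)\,y^*y\,(1+4h)=h(1+4h)^2.
\]
Applying (1) twice, we obtain
\[
\norm h\leq\norm{h(1+4h)^2}\leq4\norm{x^*x}\,\norm h.
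\]
Since $4\norm{x^*x}<1$, this forces $\norm h=0$. Therefore $2\norm x\leq\norm y+4\norm y\norm h\leq1$.
\end{proof}

\begin{proposition}\label{p:cstar}
$\A(B)$ is a C*-algebra.
\end{proposition}
\begin{proof}
We know that $\norm{a^*a}\leq\norm a^2$ for all $a\in\A(B)$. Suppose that the inequality is strict for some $a$. After multiplying $a$ by a positive real number, we may assume
\[
\tfrac12<\norm a<1\qquad\text{and}\qquad\norm{a^*a}<\tfrac14.
\]
These conditions are open, so some $x\in G$ satisfies them. By Lemma~\ref{l:norm}(4), $x\in B$. This contradicts Lemma~\ref{l:key}(2), and so the C*-identity holds. It implies that the norm is homogeneous for complex scalars too, since
$\norm{\lambda a}^2=\norm{\,|\lambda|^2a^*a\,}=|\lambda|^2\norm a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rep}]
By Lemma~\ref{l:norm}(4), $\varepsilon_B$ maps $B$ onto a dense subset of $\U(\A(B))$. By construction it preserves $0$, $i$, ${}^*$, $\md$ and the product. It remains to consider $\D$.

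Let $x\in B$, and let $\bar x$, $\bar y$, $\bar e$, $\bar h$ be the images of $x$, $\D x$, $e(x)$, $h(x)$. Then $\bar e=(2\bar x-\bar y)/4$ and $\bar h=\bar y^*\bar e$. By (4b) and (4c), $\bar y\bar h=\bar e$ and $\bar h$ is self-adjoint. By Lemma~\ref{l:key}(1) and density, $\norm{a-a\bar h}\leq\norm a$ for all $a\in\A(B)$. Take for $a$ the negative part of $\bar h$. Then $a\geq0$ and $a-a\bar h=a+a^2$, so $\norm a+\norm a^2\leq\norm a$. Thus $a=0$, that is, $\bar h\geq0$. Lemma~\ref{l:unique} now gives $\bar y=\D\bar x$.
\end{proof}

\subsection{The archimedean Cauchy complete CB-algebras}

\begin{definition}
For $x,y\in B$, put $d(x,y)\coloneqq\norm{x-y}$. We call $B$ \emph{archimedean} if the pseudometric $d$ is a metric, and \emph{Cauchy complete} if every Cauchy sequence for $d$ has a limit in $B$.
\end{definition}

\begin{corollary}\label{c:fixed}
The map $\varepsilon_B$ is injective exactly when $B$ is archimedean, and surjective exactly when $B$ is Cauchy complete. In particular, every archimedean Cauchy complete CB-algebra is isomorphic to the unit ball of a C*-algebra.
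\end{corollary}
\begin{proof}
The map $\varepsilon_B$ preserves distances, and its image is dense in a complete metric space.
\end{proof}

\section{The variety $\CBi$}

The unit ball of a C*-algebra is closed under Isbell's series
\[
\Sm(x_1,x_2,x_3,\dots)\coloneqq\sum_{n=1}^\infty2^{-n}x_n.
\]
We show that two of its evident properties are enough to make $\varepsilon_B$ bijective.

\begin{definition}\label{d:CBi}
The language of $\CBi$ is that of $\CB$ with one more operation $\Sm$, of countably infinite arity. Its axioms are the sixteen equations of Definition~\ref{d:CB} and the following two.
\begin{itemize}
\item[(S1)] $\Sm(x_1,x_2,x_3,\dots)=x_1\md\Sm(x_2,x_3,\dots)$.
\item[(S2)] $\Sm(\half x_1,\half x_2,\half x_3,\dots)=\half\Sm(x_1,x_2,x_3,\dots)$.
\end{itemize}
\end{definition}

Laws of this kind for the series appear in \cite{ES} and \cite{MR}. Every unit ball satisfies them. Since $*$-homomorphisms are continuous, they preserve $\Sm$, and so $\U$ is also a functor from $\Cst$ to $\CBi$. For $B\in\CBi$, we keep the notation of Section~\ref{s:rep} for the underlying CB-algebra.

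\begin{proposition}\label{p:arch}
Every $B\in\CBi$ is archimedean.
\end{proposition}
\begin{proof}
Let $a\in G$ satisfy $\norm a=0$. By Lemma~\ref{l:norm}, $2^na\in B$ for all $n\geq0$. Put $s\coloneqq\Sm(2a,4a,8a,\dots)$. Then
\[
\frac s2\overset{\text{(S2)}}{=}\Sm(a,2a,4a,\dots)\overset{\text{(S1)}}{=}\frac{a+s}2,
\]
and hence $a=0$.
\end{proof}

\begin{lemma}\label{l:series}
For every $B\in\CBi$, the map $\varepsilon_B$ preserves $\Sm$.
\end{lemma}
\begin{proof}
Applying (S1) $N$ times, we get
\[
\Sm(x_1,x_2,\dots)=\sum_{n=1}^N2^{-n}x_n+2^{-N}\Sm(x_{N+1},x_{N+2},\dots)
\]
in $G$. The last summand has seminorm at most $2^{-N}$. Now pass to $\A(B)$ and let $N\to\infty$.
\end{proof}

\begin{proposition}\label{p:complete}
Every $B\in\CBi$ is Cauchy complete.
\end{proposition}
\begin{proof}
By Corollary~\ref{c:fixed}, we have to show that $\varepsilon_B$ is surjective. Let $a\in\U(\A(B))$ and put $a_1\coloneqq a/2$. Given $a_n$ with $\norm{a_n}\leq\frac12$, use the density of the image to choose $x_n\in B$ such that
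\[
a_{n+1}\coloneqq2a_n-\varepsilon_B(x_n)
\]
has norm at most $\frac12$. For every $N$ we then have $a_1=\sum_{n\leq N}2^{-n}\varepsilon_B(x_n)+2^{-N}a_{N+1}$. By Lemma~\ref{l:series}, $\varepsilon_B(\Sm(x_1,x_2,\dots))=a/2$. Since $\varepsilon_B$ preserves $\D$, it sends $\D\Sm(x_1,x_2,\dots)$ to $\D(a/2)=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The functor $\U\colon\Cst\to\CBi$ is full and faithful by Lemma~\ref{l:full}. Let $B\in\CBi$. By Theorem~\ref{t:rep} and Lemma~\ref{l:series}, $\varepsilon_B\colon B\to\U(\A(B))$ is a morphism of $\CBi$. It is bijective by Corollary~\ref{c:fixed} and Propositions~\ref{p:arch} and~\ref{p:complete}. Hence $\U$ is essentially surjective.
\end{proof}

Let $\CBu$ be obtained from $\CBi$ by adding a constant $1$ and the equation $1x=x$. We count the zero C*-algebra as unital.

\begin{corollary}\label{c:unital}
The unit ball functor is an equivalence between the category of unital C*-algebras, with unital $*$-homomorphisms, and $\CBu$.
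\end{corollary}
\begin{proof}
An element $u\in\U(A)$ with $ux=x$ for all $x\in\U(A)$ is a left identity of $A$. Then $u^*$ is a right identity, so $u$ is the unit of $A$. Now apply Theorem~\ref{t:main}.
\end{proof}

Adding $xy=yx$ and using Gelfand duality, we recover, in a different language, the theorem of \cite{MR} that the dual of the category of compact Hausdorff spaces is a finitely axiomatized variety.

\section{The terms and the equations of $\CBi$}

We now identify the terms of our varieties, and the equations that hold in them. Let $\mathbf V$ be $\CBi$ or $\CBu$. In the second case, C*-algebras and $*$-homomorphisms are understood to be unital. A \emph{natural operation} of arity $I$ is a family of maps $f_A\colon\U(A)^I\to\U(A)$, one for each C*-algebra $A$, that commutes with $*$-homomorphisms. The first statement below is the generation theorem of Pelletier and Rosick\'y, for our choice of operations.

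\begin{theorem}\label{t:terms}
\begin{enumerate}
\item Every natural operation is the interpretation of a term of $\mathbf V$.
\item An equation holds in $\mathbf V$ if, and only if, it holds in $\U(M_n(\mathbb C))$ for every $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F$ be the universal C*-algebra generated by a family $g=(g_j)_{j\in I}$ of contractions. Every $I$-indexed family of contractions in a C*-algebra is the image of $g$ under a $*$-homomorphism. So two natural operations are equal as soon as they agree at $g$.

(1) The values of terms at $g$ form a subalgebra $B$ of $\U(F)$, and $B\in\mathbf V$. By Theorem~\ref{t:main} or Corollary~\ref{c:unital}, the inclusion of $B$ is, up to isomorphism, the restriction of an injective $*$-homomorphism $\A(B)\to F$. This homomorphism is isometric, and its image contains the generators, so it is an isomorphism. Thus $B=\U(F)$. In particular, for a natural operation $f$, the element $f_F(g)$ is the value of a term at $g$.

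(2) It suffices to show that finite-dimensional representations separate the points of $F$. We use the compression argument of Choi \cite{Choi}. Represent $F$ faithfully on a Hilbert space $H$. For a projection $P$ of finite rank, the contractions $Pg_jP$ define a representation $\pi_P$ of $F$ on $PH$. If $a$ is a $*$-polynomial in the generators, then $\pi_P(a)P\to a$ strongly as $P$ increases to $1$. Hence $\norm a\leq\sup_P\norm{\pi_P(a)}$, and so $\bigoplus_P\pi_P$ is isometric.
\end{proof}

From now on, all C*-algebras and $*$-homomorphisms are unital.

\begin{notation}\label{n:terms}
Inside a term, $x+y$ stands for $\D(x\md y)$, and $x-y$ stands for $\D(x\md(-y))$. These are the true sum and difference whenever the latter lie in the ball. We set
\[
x^+\coloneqq1-\D\bigl(1\md(-(x\md x^*))\bigr).
\]
For a self-adjoint contraction $a$ we have $\D((1-a)/2)=\min\{1-a,1\}$. So $x^+$ is the positive part of $(x+x^*)/2$. Finally, $s\leq t$ abbreviates the equation $(t\md(-s))^+=t\md(-s)$, which says that $t-s$ is positive.
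\end{notation}

\section{Monotone $\sigma$-complete C*-algebras form a variety}\label{s:monotone}

A C*-algebra is \emph{monotone $\sigma$-complete} if every bounded increasing sequence of self-adjoint elements has a supremum among the self-adjoint elements. A $*$-homomorphism is \emph{$\sigma$-normal} if it preserves these suprema. The aim of this section is the following result.

\begin{theorem}\label{t:monotone}
The category of unital monotone $\sigma$-complete C*-algebras and $\sigma$-normal $*$-homomorphisms is equivalent, via the unit ball, to the variety obtained from $\CBu$ by adding one operation $\delta$ and the three equations of Definition~\ref{d:monotone}.
\end{theorem}

As in \cite{Abb19}, we make the supremum a total operation by first truncating an arbitrary sequence to a well-behaved one. The lattice operations used there are not available. Our substitute for the meet is taken from the standard proof that inequalities lift from quotients \cite[Lemma~1.4.4 and Proposition~1.5.10]{Ped}.

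\begin{lemma}\label{l:meet}
There is a binary term $\sqcap$ of $\CBu$ with the following properties. If $0\leq a\leq1$ and $\norm b\leq1$, then $0\leq b\sqcap a\leq a$. If moreover $0\leq b\leq a$, then $b\sqcap a=b$.
\end{lemma}
\begin{proof}
Replacing $a$ and $b$ by $a^+$ and $b^+$, we need only define the operation on positive contractions. Let $c$ be the sum, in the C*-algebra, of $a$ and the positive part of $b-a$. Then $a\leq c$ and $b\leq c$. Hence $\norm{a^{1/2}w}\leq\norm{c^{1/2}w}$ and $\norm{wb^{1/2}}\leq\norm{wc^{1/2}}$ for all $w$. For $t>0$, put $v_t\coloneqq a^{1/2}(c+t)^{-1/2}b^{1/2}$. Then
\[
\norm{v_t-v_s}\leq\norm{c(c+t)^{-1/2}-c(c+s)^{-1/2}}.
\]
As $t\to0$, the element $c(c+t)^{-1/2}$ tends to $c^{1/2}$ in norm. So $v_t$ has a limit $v$, and we set $b\sqcap a\coloneqq vv^*$.

Since $v_tv_t^*\leq a^{1/2}c(c+t)^{-1}a^{1/2}\leq a$, we have $0\leq b\sqcap a\leq a$. If $b\leq a$, then $c=a$, and
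\[
\norm{v_t-b^{1/2}}\leq\norm{a(a+t)^{-1/2}-a^{1/2}}\longrightarrow0.
\]
Thus $b\sqcap a=b$ in this case. The operation is natural, so it is a term by Theorem~\ref{t:terms}.
\end{proof}

We define terms $\rho_n^y$ in the variables $y,x_1,\dots,x_n$ by
\[
\rho_0^y\coloneqq0,\qquad\qquad
\rho_{n+1}^y\coloneqq\rho_n^y+\bigl((x_{n+1}^+-\rho_n^y)\sqcap(y^+-\rho_n^y)\bigr).
\]

\begin{lemma}\label{l:rho}
For all contractions $y,x_1,x_2,\dots$ in a C*-algebra, the following hold.
\begin{enumerate}
\item $0\leq\rho_1^y\leq\rho_2^y\leq\dots\leq y^+$, and $\rho_1^1=x_1^+$.
\item If $0\leq x_1\leq x_2\leq\dots\leq y$, then $\rho_n^y=x_n$ for all $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction. If $0\leq\rho_n^y\leq y^+$, then both differences in the definition of $\rho_{n+1}^y$ lie in the ball. By Lemma~\ref{l:meet}, the increment lies between $0$ and $y^+-\rho_n^y$. Hence $\rho_n^y\leq\rho_{n+1}^y\leq y^+$. The increment equals $x_{n+1}^+-\rho_n^y$ whenever $\rho_n^y\leq x_{n+1}^+\leq y^+$, and this gives the remaining assertions.
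\end{proof}

\begin{definition}\label{d:monotone}
The operation $\delta$ has countably infinite arity, and its axioms are the following.
\begin{itemize}
\item[(M1)] $\delta(x_1,x_2,x_3,\dots)=\delta(\rho_2^1,\rho_3^1,\rho_4^1,\dots)$.
\item[(M2)] $x_1^+\leq\delta(x_1,x_2,x_3,\dots)$.
\item[(M3)] $\delta(\rho_1^y,\rho_2^y,\rho_3^y,\dots)\leq y^+$.
\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:monotone}]
If $A$ is monotone $\sigma$-complete, then, by Lemma~\ref{l:rho}, the operation
\begin{equation}\label{e:delta}
\delta(x_1,x_2,\dots)=\sup_n\rho_n^1
\end{equation}
on $\U(A)$ satisfies (M1)--(M3).

Conversely, consider a member of the variety. By Corollary~\ref{c:unital}, we may assume that it is a ball $\U(A)$ with an operation $\delta$ satisfying (M1)--(M3). Let $0\leq a_1\leq a_2\leq\dots\leq1$, and put $s\coloneqq\delta(a_1,a_2,\dots)$. By Lemma~\ref{l:rho}(2) and (M1), $s=\delta(a_n,a_{n+1},\dots)$ for every $n$. Hence $s$ is an upper bound of the sequence, by (M2). By Lemma~\ref{l:rho}(2) and (M3), $s\leq y$ for every upper bound $y$ with $y\leq1$.

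Suppose first that $a_n\leq\frac12$ for all $n$, so that $s\leq\frac12$. Let $c$ be any upper bound. For small $t>0$, the element $y\coloneqq(1-t)s+tc$ is an upper bound with $y\leq1$. Then $s\leq y$, which means $s\leq c$. So $s$ is the supremum. Every bounded increasing sequence can be brought into $[0,\frac12]$ by adding a scalar and multiplying by a positive number. Therefore $A$ is monotone $\sigma$-complete.

An arbitrary increasing sequence in $[0,1]$ now has a supremum, which lies in $[0,1]$ and hence equals $s$. By (M1), it follows that $\delta$ is given by \eqref{e:delta} on all sequences. Finally, a $*$-homomorphism preserves the terms $\rho_n^1$. By \eqref{e:delta} and Lemma~\ref{l:rho}, it preserves $\delta$ if, and only if, it is $\sigma$-normal.
\end{proof}

\section{W*-bundles form a variety}\label{s:bundles}

Let $A$ be a C*-algebra, and let $E$ be a conditional expectation of $A$ onto a unital C*-subalgebra of its centre, with $E(ab)=E(ba)$ for all $a,b\in A$. The formula $\norm a_2\coloneqq\norm{E(a^*a)}^{1/2}$ defines a seminorm. Following Ozawa \cite{Oza}, we call $(A,E)$ a \emph{W*-bundle} if $\norm\cdot_2$ is a norm for which $\U(A)$ is complete. When $E$ is scalar-valued, these are the tracial von Neumann algebras.

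\begin{theorem}\label{t:bundles}
The category of W*-bundles and $*$-homomorphisms that commute with the expectations is equivalent, via the unit ball, to a variety obtained from $\CBu$ by adding two operations and finitely many equations.
\end{theorem}

The first operation is $E$ itself, with the axioms
\begin{gather*}
E(x\md y)=(Ex)\md(Ey),\qquad E(ix)=i(Ex),\qquad E1=1,\\
E(xy)=E(yx),\qquad(Ex)y=y(Ex),\qquad E(x(Ey))=(Ex)(Ey).
\end{gather*}
The first two imply $E0=0$, by (1d). As in Lemma~\ref{l:full}, an operation on $\U(A)$ that satisfies the first line extends to a unital linear contraction of $A$, and such a map is positive. The second line then says that it is a tracial conditional expectation onto a central subalgebra.

Isbell's series does not capture completeness for $\norm\cdot_2$, so we use truncations again. For $n\geq0$ and $x,y\in\U(A)$, set
\[
\tau_n(x,y)\coloneqq\lambda x+(1-\lambda)y,\qquad\text{where}\quad
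\lambda\coloneqq\Bigl(\max\bigl\{1,\,2^nE(|x-y|^2)^{1/2}\bigr\}\Bigr)^{-1}
\]
is computed in $A$. The element $\lambda$ is central and $0\leq\lambda\leq1$, so $\tau_n(x,y)$ lies in the ball. Moreover, $\lambda$ is a continuous function of the positive contraction $E(w^*w)$, where $w=x\md(-y)$. Hence $\tau_n$ is given by a term, by Theorem~\ref{t:terms}.

\begin{lemma}\label{l:tau}
We have $\norm{\tau_n(x,y)-y}_2\leq2^{-n}$. Moreover, $\tau_n(x,y)=x$ if, and only if, $\norm{x-y}_2\leq2^{-n}$.
\end{lemma}
\begin{proof}
Since $\lambda$ lies in the range of $E$, we have $E(|\tau_n(x,y)-y|^2)=\lambda^2E(|x-y|^2)\leq4^{-n}$. This proves the inequality and one implication. If $\norm{x-y}_2\leq2^{-n}$, then $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bundles}]
Put $\rho_1\coloneqq x_1$ and $\rho_{n+1}\coloneqq\tau_n(x_{n+1},\rho_n)$. Call a sequence $(x_n)$ \emph{fast} if $\norm{x_{n+1}-x_n}_2\leq2^{-n}$ for all $n$. By Lemma~\ref{l:tau}, the sequence $(\rho_n)$ is always fast, and it equals $(x_n)$ when $(x_n)$ is fast. We add an operation $\delta$ of countably infinite arity, with the following axioms, which are modelled on those of \cite{Abb19,Abb21}.
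\begin{itemize}
\item[(W1)] $\delta(x,x,x,\dots)=x$.
\item[(W2)] $\delta(\tau_2(x,y),\tau_3(x,y),\tau_4(x,y),\dots)=y$.
\item[(W3)] $\tau_{n-1}(\delta(x_1,x_2,\dots),\rho_n)=\delta(x_1,x_2,\dots)$ for all $n\geq1$.
\end{itemize}
The scheme (W3) amounts to one equation. Indeed, in a unit ball, the equations $s_n=t_n$ all hold if, and only if, $\Sm(w_1^*w_1,w_2^*w_2,\dots)=0$, where $w_n\coloneqq s_n\md(-t_n)$. By Lemma~\ref{l:tau}, (W3) says that $\norm{\delta(x_1,x_2,\dots)-\rho_n}_2\leq2^{1-n}$ for all $n$.

In a W*-bundle, let $\delta(x_1,x_2,\dots)$ be the limit of $(\rho_n)$ for $\norm\cdot_2$. Then (W1) and (W3) hold. So does (W2), because the sequence that appears in it is fast and converges to $y$.

Conversely, suppose that $\U(A)$ carries operations $E$ and $\delta$ satisfying all the axioms. If $x\in\U(A)$ and $\norm x_2=0$, then $\tau_n(x,0)=x$ for all $n$. By (W1) and (W2), $x=0$. Hence $\norm\cdot_2$ is a norm. By (W3), $\delta(x_1,x_2,\dots)$ is the limit of $(\rho_n)$. In particular, $\delta$ is uniquely determined, and fast sequences converge. Every Cauchy sequence has a fast subsequence, so $\U(A)$ is complete.

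Finally, a $*$-homomorphism that commutes with $E$ preserves the terms $\rho_n$ and is contractive for $\norm\cdot_2$. It therefore preserves $\delta$. The theorem now follows from Corollary~\ref{c:unital}.
\end{proof}

\section{One equation suffices}

To finish the proof of Theorem~\ref{t:second}, we merge finitely many equations into one. The tool is a Pixley term.

\begin{lemma}\label{l:pixley}
There is a ternary term $\mu$, in which $\Sm$ does not occur, such that $\CBu$ satisfies
\[
\mu(x,x,z)=z,\qquad\mu(x,z,z)=x,\qquad\mu(x,y,x)=x.
\]
\end{lemma}
\begin{proof}
Put $g(a,b)\coloneqq a-(a-b)^+$. For positive contractions $a$ and $b$, we have $g(a,a)=a$ and $g(a,0)=g(0,b)=0$. For $0\leq k\leq3$, let $t_k\coloneqq i^kg\bigl((i^{4-k}u)^+,(i^{4-k}v)^+\bigr)$, and set
\[
f(u,v)\coloneqq\D\D\bigl((t_0\md t_1)\md(t_2\md t_3)\bigr).
\]
Every contraction $u$ equals $\sum_{k=0}^3i^k(i^{4-k}u)^+$. Hence $f(u,u)=u$ and $f(u,0)=f(0,v)=0$. Now set
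\[
\mu(x,y,z)\coloneqq\D\D\Bigl(\half x\md f\bigl(z\md(-y),\,z\md(-x)\bigr)\Bigr).
\]
The argument of $\D\D$ equals $z/4$ if $x=y$. It equals $x/4$ if $y=z$ or $x=z$.
\end{proof}

For finitary varieties, the next lemma is due to Padmanabhan and Quackenbush \cite{PQ}. We include a proof, to show that infinite arities do no harm.

\begin{lemma}\label{l:one}
Let $\mathbf V$ be a variety defined by finitely many equations, and suppose that it has a term $\mu$ satisfying the identities of Lemma~\ref{l:pixley}. Then $\mathbf V$ is defined by one equation.
\end{lemma}
\begin{proof}
Let the equations be $s_j=t_j$, for $1\leq j\leq m$. Choose distinct variables $x$, $y$, $z$, $u$, $a$, $b$, $w_1,\dots,w_{m-1}$ that do not occur in them. Put
\[
\alpha_j\coloneqq\mu(s_j,t_j,y),\qquad F_1\coloneqq\alpha_1,\qquad F_{j+1}\coloneqq\mu(F_j,w_j,\alpha_{j+1}),\qquad F\coloneqq F_m,
\]
and $\psi(z)\coloneqq\mu(\mu(F,a,y),\mu(F,b,y),z)$. We claim that $\mathbf V$ is defined by
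\begin{equation}\label{e:one}
\mu\bigl(\mu(u,u,x),\psi(z),z\bigr)=x.
\end{equation}
In $\mathbf V$ we have $F=y$ and $\psi(z)=z$, so \eqref{e:one} holds.

Conversely, take an algebra that satisfies \eqref{e:one}, and an element $x$ of it. Choose any values for the variables of $F$, choose $a=b$, and let $c\coloneqq\mu(F,a,y)$. Setting $u=c$ and $z=x$ in \eqref{e:one}, we get $\mu(v,v,x)=x$ for $v\coloneqq\mu(c,c,x)$. Now set $u=v$ in \eqref{e:one}, and let the remaining variables be arbitrary. This gives the identity
\begin{equation}\label{e:two}
\mu(x,\psi(z),z)=x.
\end{equation}
Replace $x$ by $\mu(u,u,x)$ in \eqref{e:two} and compare with \eqref{e:one}: we obtain $\mu(u,u,x)=x$. Setting $x=\psi(z)$ in \eqref{e:two} then gives $\psi(z)=z$, and so \eqref{e:two} becomes $\mu(x,z,z)=x$.

With $a=y$ and $b=F$, we have $\psi(y)=F$. Hence $F=y$ holds identically. If $F_{j+1}=y$ holds identically, then the choices $w_j=\alpha_{j+1}$ and $w_j=F_j$ give $F_j=y$ and $\alpha_{j+1}=y$, respectively. So $\alpha_j=y$ holds identically for every $j$. Setting $y=t_j$ yields $s_j=t_j$.
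\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:second}]
By Corollary~\ref{c:unital} and Theorems~\ref{t:monotone} and~\ref{t:bundles}, each of the three categories is equivalent to a variety with finitely many operations and finitely many equations, including those of $\CBu$. Apply Lemmas~\ref{l:pixley} and~\ref{l:one}.
\end{proof}

\section{Conclusions}

Sixteen finitary equations suffice to attach a C*-algebra $\A(B)$ to an algebra $B$. The comparison map $\varepsilon_B$ is an isomorphism precisely when $B$ is archimedean and Cauchy complete, and two equations for Isbell's series imply both conditions. This gives Theorem~\ref{t:main}:
\begin{quote}
The unit balls of C*-algebras are, up to isomorphism, the algebras that satisfy the eighteen equations of $\CBi$.
\end{quote}
The consequences of these equations are exactly the equations valid for contractive matrices of all sizes. Monotone $\sigma$-completeness and completeness in the $2$-norm are equational too, although our axioms for them, like those of \cite{Abb19}, involve recursively defined terms. We have not determined whether the equations that hold in unit balls and do not involve $\Sm$ have a finite basis of their own.

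\end{document}
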